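\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xo}{\mathcal{X}^{\circ}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Overlapping similarities and integrable imitation]{Overlapping Similarities, Integrable Imitation,\\ and the Limits of the Nested Replicator Dynamics}
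\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertikopoulos and Sandholm showed that pairwise proportional imitation keeps the long-run rationality properties of the replicator dynamics when sampling is biased by a nested hierarchy of similarity classes. We allow an arbitrary smooth, state-dependent bias and determine when their theorem remains true. With four or more strategies, it holds if and only if meetings are reciprocal and the induced metric is a positive function times a Hessian. Elimination of dominated strategies alone forces this condition, and so does the attraction of evolutionarily stable states. For reciprocal meetings, so does convergence in strictly monotone games. It follows that, when agents sample within arbitrary similarity classes, the theorem holds exactly when the classes are nested: a single overlap lets a strictly dominated strategy keep almost the whole population along a stable cycle. With three strategies, by contrast, the theorem holds for every pattern of overlaps. We also settle the case of the ``extrinsic'' nested dynamics, whose analysis had been left open.
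\end{abstract}

\maketitle

\section{Introduction}

Models of imitation in large populations have two ingredients: a rule that says whom a revising agent observes, and a rule that says whether the observed strategy is copied. If observation is uniform and copying is proportional to the payoff advantage, the population follows the replicator dynamics \citep{Hel92,TJ78}. Strictly dominated strategies then die out, evolutionarily stable states attract, and play converges in strictly monotone games.

Observation is seldom uniform, since agents tend to look at alternatives that resemble their own. \citet{MS24} modeled this bias by a tower of nested partitions of the strategy set. The resulting \emph{nested replicator dynamics} are not payoff-monotone, but their Theorem~1 shows that seven standard properties of the replicator dynamics survive. Nestedness, however, is a strong requirement. A commuter may compare trips that use the same vehicle, and also trips that leave at the same hour, and neither classification refines the other. This raises the following question:
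\begin{quote}\centering\itshape
Which sampling biases preserve the rationality properties\\ of the replicator dynamics?
\end{quote}

\para{Our contributions}
We let the meeting rate of any two strategies depend on the population state in an essentially arbitrary way. Four of the seven properties hold for every such bias. The other three are the elimination of dominated strategies, the attraction of evolutionarily stable states, and convergence in strictly monotone games. They are governed by one condition, which we call \emph{integrability}: meetings are reciprocal, and the metric that they induce is conformal to a Hessian.

Our first result (Theorem~\ref{thm:main}) shows that integrability implies all three properties, with no assumption on the potential or the conformal factor near the boundary of the simplex. It also shows the converse. With at least four strategies, either of the first two properties implies integrability. Under reciprocity the third does as well, and here three strategies suffice.

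Our second result (Theorem~\ref{thm:models}) evaluates the condition in concrete models. Suppose that agents sample within an arbitrary weighted family of similarity classes. With three strategies, all seven properties hold whatever the family. With four or more, they hold if and only if the family is nested. We also characterize the case of state-independent biases, which contains the extrinsic dynamics that \citet[Remark~3]{MS24} introduced and did not analyze.

\para{Related work}
Under reciprocity, our dynamics belong to the class studied by \citet{Hop99} and, as Riemannian game dynamics, by \citet{MS18}. The latter paper proves the three properties above for continuous \emph{Hessian} dynamics, and our sufficiency proof uses its Bregman Lyapunov function. What we add on this side is the conformal factor and the boundary analysis that it requires. The factor is needed both for the new positive examples and for the converse to be true.

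On the negative side, \citet{HS11} showed that dominated strategies can survive under innovative dynamics, and \citet{MV22} did so for imitation that favors rare or frequent strategies. These results give sufficient conditions for survival, whereas ours is an equivalence. In online learning, \citet{BKPPV26} exhibit a non-Hessian geometry with linear regret, and \citet{SFJ26} turn nonzero circulation into regret lower bounds. Those constructions use adversarial sequences of losses, while our payoffs are fixed functions of the state.

Detecting non-integrability by closed curves is an old idea in demand theory \citep{HR79}. We also use the loop construction of convex integration \citep{Gro86}. The two geometric alternatives that arise in Appendix~\ref{app:converse}, conformal Codazzi structures and metrics with straight null lines, are known objects; see \citet{Fox09} and \citet{BFT08}.

\section{Preliminaries}

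\subsection{Population games}
Let $\A=\{1,\dots,m\}$, $m\ge3$, be the set of strategies. We write $\X$ for the simplex of population states, $e_\alpha$ for its vertices, $\Xo$ for its relative interior, and $\Z=\{z\in\R^m:\sum_\alpha z_\alpha=0\}$ for its tangent space. Gradients are taken in $\Z$, and $|\cdot|$ is the Euclidean norm. A \emph{game} is a Lipschitz map $v\colon\X\to\R^m$. For $S\subseteq\A$, put $x_S=\sum_{\alpha\in S}x_\alpha$ and $\bar v_S=\sum_{\alpha\in S}x_\alpha v_\alpha/x_S$.

\subsection{Solution concepts}
Strategy $\alpha$ is \emph{strictly dominated} by $\beta$ if $v_\alpha<v_\beta$ on $\X$. A state $p$ is a \emph{Nash equilibrium} if $\ip{v(p)}{x-p}\le0$ for all $x\in\X$, and a \emph{restricted equilibrium} if $v_\alpha(p)$ is constant on $\supp(p)$. It is an \emph{evolutionarily stable state} (ESS) if $\ip{v(x)}{x-p}<0$ for all $x\ne p$ near $p$, and a \emph{global} ESS if this holds for all $x\neq p$.

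The game is a \emph{potential game} if $v$ is a gradient. It is \emph{strictly monotone} if $\ip{v(x)-v(x')}{x-x'}<0$ whenever $x\ne x'$. In the latter case it has a unique Nash equilibrium, which is a global ESS.

\section{The model: Imitation with an arbitrary sampling bias}

\subsection{Meeting kernels}
Suppose that $\alpha$-strategists observe $\beta$-strategists at total rate $c_{\alpha\beta}(x)$, and copy them with probability proportional to $[v_\beta-v_\alpha]_+$. The mean dynamics are
\begin{equation}\label{eq:ID}\tag{ID}
\dot x=F(x,v(x)),\qquad
F_\alpha(x,\pi)=\sum_{\beta\ne\alpha}\big(c_{\beta\alpha}(x)[\pi_\alpha-\pi_\beta]_+-c_{\alpha\beta}(x)[\pi_\beta-\pi_\alpha]_+\big).
\end{equation}

\begin{definition}
A \emph{kernel} is a family $(c_{\alpha\beta})_{\alpha\neq\beta}$ of Lipschitz functions on $\X$, smooth on $\Xo$, such that
\begin{equation}\label{eq:bounds}
r_0\,x_\alpha x_\beta\le c_{\alpha\beta}(x)\le R\min\{x_\alpha,x_\beta\}
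\end{equation}
for some $r_0,R>0$. It is \emph{reciprocal} if $c_{\alpha\beta}=c_{\beta\alpha}$. Its \emph{bias} is $r_{\alpha\beta}=c_{\alpha\beta}/(x_\alpha x_\beta)$.
\end{definition}

For Lipschitz functions, the upper bound only says that absent strategies neither observe nor are observed. The lower bound says that some sampling is uniform. Solutions of \eqref{eq:ID} are unique and have constant support, and $r_{\alpha\beta}\equiv1$ gives the replicator dynamics.

\begin{example}[Pool kernels]\label{ex:pool}
Give each $S\subseteq\A$ with $|S|\ge2$ a rate $\lambda_S\ge0$, where $\lambda_\A>0$. An agent whose strategy lies in $S$ observes, at rate $\lambda_S$, a random agent playing in $S$. Then
\begin{equation}\label{eq:pool}
r_{\alpha\beta}=\sum_{S\ni\alpha,\beta}\frac{\lambda_S}{x_S},\qquad
\dot x_\alpha=x_\alpha\sum_{S\ni\alpha}\lambda_S\,(v_\alpha-\bar v_S).
\end{equation}
We call $S$ a \emph{pool} if $\lambda_S>0$. The kernel is \emph{nested} if any two pools are either disjoint or ordered by inclusion. The nested replicator dynamics are the special case where the pools come from a tower of partitions, with one rate per level.
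\end{example}

\begin{example}[Constant kernels]\label{ex:const}
Let $r_{\alpha\beta}=\Theta_{\alpha\beta}$ for constants $\Theta_{\alpha\beta}=\Theta_{\beta\alpha}>0$. The \emph{extrinsic} nested dynamics are the case where $\Theta_{\alpha\beta}$ is a nondecreasing function of the deepest level of a tower of partitions at which $\alpha$ and $\beta$ share a class.
\end{example}

\subsection{Integrability}
For $x\in\Xo$, the map $F(x,\cdot)\colon\Z\to\Z$ is the gradient of the strongly convex function $\frac12\sum c_{\alpha\beta}(x)[\pi_\beta-\pi_\alpha]_+^2$. It therefore has an inverse $G(x,\cdot)$, which is positively homogeneous and locally Lipschitz in both arguments.

If the kernel is reciprocal, $G(x,\cdot)$ is linear, symmetric and positive definite. Then $g_x(z,z')=\ip{G(x,z)}{z'}$ is a Riemannian metric on $\Xo$, and \eqref{eq:ID} reads $g(\dot x,z)=\ip{v}{z}$ for all $z\in\Z$. By \eqref{eq:bounds}, the form $\sum_{\alpha<\beta}c_{\alpha\beta}(\pi_\alpha-\pi_\beta)^2$ lies between $r_0$ and $2mR$ times the variance of $\pi$ under $x$. Passing to dual forms gives
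\begin{equation}\label{eq:Sh}
g_x(z,z)\asymp\sum\nolimits_\alpha z_\alpha^2/x_\alpha\qquad\text{uniformly in }x\in\Xo,\ z\in\Z .
\end{equation}

\begin{definition}
A kernel is \emph{integrable} if it is reciprocal and there are smooth functions $h$ and $\phi>0$ on $\Xo$ with $\nabla^2h=\phi\, g$.
\end{definition}

\section{Rationality analysis}

\subsection{Statement of results and discussion}
The seven conclusions of Theorem~1 of \citet{MS24} are listed below. A kernel has one of these properties if the statement holds for \eqref{eq:ID} in every game.
\begin{enumerate}[(P1)]
\item Strictly dominated strategies vanish along interior solutions.
\item The rest points are the restricted equilibria.
\item Limits of interior solutions are Nash equilibria.
\item Lyapunov stable states are Nash equilibria.
\item Every ESS is asymptotically stable, and a global ESS $p$ attracts every solution whose support contains $\supp(p)$.
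\item In a potential game, the potential is nondecreasing and solutions approach connected sets of restricted equilibria.
\item In a strictly monotone game, the equilibrium attracts every interior solution.
\end{enumerate}

\begin{theorem}\label{thm:main}
Consider an arbitrary kernel.
\begin{enumerate}[1.]
\item It satisfies \textup{(P2)}, \textup{(P3)}, \textup{(P4)} and \textup{(P6)}. If $m=3$, it also satisfies \textup{(P1)}.
\item If it is integrable, it satisfies all of \textup{(P1)--(P7)}.
\item If $m\ge4$, each of \textup{(P1)} and \textup{(P5)} is equivalent to integrability.
\item If it is reciprocal, each of \textup{(P5)} and \textup{(P7)} is equivalent to integrability, for every $m\ge3$.
\end{enumerate}
\end{theorem}

In particular, for $m\ge4$, a kernel that always removes dominated strategies has all the other properties too. When integrability fails, the properties fail on open sets of initial conditions.

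\begin{proposition}\label{prop:fail}
Consider a kernel that is not integrable.
\begin{enumerate}[1.]
\item If $m\ge4$, some game with a strictly dominated strategy has an asymptotically stable periodic orbit in $\Xo$. If the kernel is also reciprocal and real-analytic on $\Xo$, then for any $\eps>0$ the game can be chosen so that the dominated strategy has share above $1-\eps$ all along the orbit.
\item If the kernel is reciprocal, some smooth strictly monotone game has a compact, forward invariant subset of $\Xo$ that has nonempty interior and does not contain the equilibrium.
\end{enumerate}
\end{proposition}

\begin{remark}
Two questions about non-reciprocal kernels are not settled here. We do not characterize (P5) and (P7) for such kernels when $m=3$, and we do not know whether (P7) alone forces reciprocity when $m\ge4$. Also, the games of Proposition~\ref{prop:fail} are nonlinear, and we make no claim about the subclass of linear games.
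\end{remark}

\subsection{Proof outline}
Full proofs are given in Appendices~\ref{app:direct} and~\ref{app:converse}. The converse statements rest on the one-forms $\omega_z=g(z,\cdot)$, which satisfy $\omega_{e_\beta-e_\alpha}(\dot x)=v_\beta-v_\alpha$. If such a form violates the Frobenius condition, it is positive along some small closed curve, and that curve is an orbit of a game in which $\beta$ dominates $\alpha$. Monotone games leave less freedom. There we use a weak focus in a planar section, which only shows that each such section is conformally Hessian. A unique continuation argument and the boundary behavior \eqref{eq:Sh} then give the global statement.

For the direct statements, note that along an interior solution of an integrable kernel, $y=\nabla h(x)$ satisfies
\begin{equation}\label{eq:dual}
\ip{\dot y}{z}=\phi(x)\ip{v(x)}{z}\qquad\text{for all }z\in\Z.
\end{equation}
The difficulty is that nothing is assumed about $\phi$ or $h$ near the boundary. The next proposition recovers what we need from \eqref{eq:Sh}, by an argument of finite propagation speed.

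\begin{proposition}\label{prop:boundary}
Let the kernel be integrable and let $\eps>0$.
\begin{enumerate}[\upshape(a)]
\item There is $\delta>0$ such that $\ip{\nabla h(x')-\nabla h(x)}{x'-x}\ge\delta$ for all $x,x'\in\Xo$ with $|x'-x|\ge\eps$.
\item The function $h$ is bounded below on $\Xo$, and bounded above on the set of states at distance at least $\eps$ from every vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $o$ be the barycenter of $\X$. Take $q\in\Xo$ and $z\in\Z$ with $q\pm2z\in\X$ and $|z|\ge\eps'>0$. All constants below depend only on $\eps'$, the kernel and $h$. Put
\[
f(s,\theta)=h\big((1-s)q+so+\theta z\big),\qquad 0\le s\le\tfrac12,\quad|\theta|\le1 .
\]
Every coordinate of the argument is at least $s/m$. By \eqref{eq:Sh}, there is $k\ge1$ with $f_{ss}\le k^2f_{\theta\theta}/(4s)$, because $\phi$ cancels in the ratio. Convexity then gives $|f_{s\theta}|\le kf_{\theta\theta}/(2\sqrt s)$. Hence, as $s$ increases, $f_\theta$ is nondecreasing along the curves $\theta=\theta_0+k\sqrt s$ and nonincreasing along the curves $\theta=\theta_0-k\sqrt s$. With $s_0=(4k)^{-2}$, and since $f_\theta$ increases in $\theta$, we get
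\[
f_\theta(s_0,\theta-\tfrac14)\le f_\theta(s,\theta)\le f_\theta(s_0,\theta+\tfrac14)\qquad\text{for }s\le s_0,\ |\theta|\le\tfrac12 .
\]
The points with $s=s_0$ lie in a fixed compact subset of $\Xo$, where $\nabla^2h$ is uniformly positive definite and bounded. So there are $\delta,M>0$ with
\begin{equation}\label{eq:window}
\delta\le f_\theta(s,\tfrac12)-f_\theta(s,-\tfrac12)\le M\qquad\text{for }0\le s\le s_0 .
\end{equation}

For (a), take $q=(x+x')/2$, $z=(x'-x)/4$ and $s=0$, and use the monotonicity of $\nabla h$.

For (b), the lower bound follows from convexity. A state $q$ at distance at least $\eps$ from the vertices has two coordinates, say $q_\alpha$ and $q_\beta$, bounded below in terms of $\eps$. We may thus take $z=\eps'(e_\alpha-e_\beta)$ with $\eps'$ depending only on $\eps$. The function $\psi(s)=\int_{-1/2}^{1/2}f(s,\theta)\,d\theta$ satisfies $\psi''(s)\le k^2M/(4s)$ by \eqref{eq:window}. Jensen's inequality gives
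\[
h(q)\le\psi(0)=\psi(s_0)-s_0\psi'(s_0)+\int_0^{s_0}s\,\psi''(s)\,ds ,
\]
and the right-hand side is uniformly bounded.
\end{proof}

\section{Nested and overlapping similarity structures}

We now apply the criterion to Examples~\ref{ex:pool} and~\ref{ex:const}.

\begin{theorem}\label{thm:models}
\leavevmode
\begin{enumerate}[1.]
\item If $m=3$, every pool kernel and every constant kernel is integrable.
\item If $m\ge4$, a pool kernel is integrable if and only if it is nested.
\item If $m\ge4$, a constant kernel is integrable if and only if there are $w_1,\dots,w_m>0$ with $\Theta_{\alpha\beta}=w_\alpha w_\beta$ for all $\alpha\ne\beta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:models}
With three strategies, the dynamics \eqref{eq:pool} and the extrinsic dynamics always satisfy \textup{(P1)--(P7)}. With four or more:
\begin{enumerate}[1.]
\item The dynamics \eqref{eq:pool} satisfy \textup{(P1)--(P7)} if the pools are nested.
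\item The extrinsic dynamics satisfy \textup{(P1)--(P7)} if there is a strategy $\alpha^*$ such that $\Theta$ is constant on the pairs that contain $\alpha^*$ and constant on the remaining pairs.
\end{enumerate}
In all other cases, \textup{(P1)}, \textup{(P5)} and \textup{(P7)} all fail, and a strictly dominated strategy can keep a share arbitrarily close to $1$.
\end{corollary}

\begin{proof}
These kernels are reciprocal and analytic on $\Xo$, so by Theorems~\ref{thm:main} and~\ref{thm:models} and Proposition~\ref{prop:fail} it remains to identify the extrinsic kernels of product form. In a tower of partitions, the two smallest of $\Theta_{\alpha\beta},\Theta_{\alpha\gamma},\Theta_{\beta\gamma}$ coincide. If $w_1\ge\dots\ge w_m$, applying this with $\gamma=m$ gives $w_1=\dots=w_{m-1}$. Conversely, a matrix as in item 2 clearly has product form.
\end{proof}

For example, let commuters choose between bus and car, and between an early and a late departure. If, besides sampling uniformly, they compare only within modes of transport, all seven properties hold. If they also compare within departure times, at any positive rate, three of the properties are lost.

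\begin{remark}
One can let the rate $\lambda_{\alpha,S}$ at which an agent uses the pool $S$ depend on the agent's own strategy $\alpha\in S$, with $\lambda_{\alpha,\A}>0$. The functions $1/x_S$ are linearly independent, so reciprocity forces $\lambda_{\alpha,S}$ to be independent of $\alpha$. By Theorem~\ref{thm:main}, this freedom gives no new kernel satisfying (P1) when $m\ge4$.
\end{remark}

The proof of Theorem~\ref{thm:models} uses two lemmas. Below, $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{lem:three}
For a reciprocal kernel with $m=3$,
\[
\Phi\,g=\sum_{i=1}^3\frac{r_{jk}}{x_i}\,dx_i^2,\qquad\text{where }\ \Phi=\sum_{i=1}^3x_i\,r_{ij}r_{ik}.
\]
\end{lemma}

\begin{proof}
If $z=F(x,\pi)$, direct substitution gives
\[
c_{jk}z_i-c_{ik}z_j=(c_{12}c_{13}+c_{12}c_{23}+c_{13}c_{23})(\pi_i-\pi_j).
\]
Dividing by $x_1x_2x_3$ yields $r_{jk}z_i/x_i-r_{ik}z_j/x_j=\Phi\,(\pi_i-\pi_j)$, which is the claim.
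\end{proof}

For a pool or constant kernel, each $r_{jk}$ is a function of $x_i$ alone on the face spanned by $\{1,2,3\}$. Lemma~\ref{lem:three} then shows that the restriction of the kernel to this face is integrable, with a separable potential and conformal factor $\Phi$. A fourth strategy constrains this factor.

\begin{lemma}\label{lem:invade}
Let $m\geq4$ and suppose that a pool or constant kernel is integrable. Then $\Gamma/\Phi$ is constant on the relative interior of the face spanned by $\{1,2,3\}$, where $\Gamma=\sum_{i=1}^3x_ir_{i4}$.
\end{lemma}

\begin{proof}
For $i\le3$, consider the vector field $Y_i=F(\cdot,e_i)=\sum_{\gamma\ne i}c_{i\gamma}(e_i-e_\gamma)$. By \eqref{eq:dual}, in the coordinates $y=\nabla h$ it is $\phi$ times a constant field. Hence, on $\Xo$,
\begin{equation}\label{eq:bracket}
[Y_i,Y_j]=A_iY_j-A_jY_i,\qquad A_i=Y_i\log\phi .
\end{equation}
The $Y_i$ extend smoothly to the open face. There they are tangent to it, pairwise independent, and sum to zero. So \eqref{eq:bracket} shows that the $A_i$ also extend smoothly. The restricted kernel obeys the same relation with $\Phi$ in place of $\phi$. Therefore $A_i=Y_i\log\Phi$ on the face, and $\sum_iA_i=0$ there.

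Now $Y_i\log x_4=-b_i$ with $b_i=x_ir_{i4}$, which is smooth up to the open face. Applying \eqref{eq:bracket} to $\log x_4$ gives $Y_ib_j-Y_jb_i=A_ib_j-A_jb_i$. Restricting to the face and summing over $j$, we obtain $Y_i\Gamma=A_i\Gamma$. Thus $Y_i\log(\Gamma/\Phi)=0$ for each $i$, and the $Y_i$ span the tangent plane of the face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Part 1 was noted after Lemma~\ref{lem:three}.

\emph{Part 2, necessity.} On the face spanned by $\{1,2,3\}$ we have $r_{jk}=\nu_0+\nu_i/(1-x_i)$. Here $\nu_0$ is the total rate of the pools containing $\{1,2,3\}$, and $\nu_i$ is that of the pools meeting this set in exactly $\{j,k\}$. Consequently
\[
\Phi=\nu_0^2+\nu_0(\nu_1+\nu_2+\nu_3)+\sum_{i=1}^3\frac{\nu_j\nu_k\,x_i}{(1-x_j)(1-x_k)} .
\]
On the same face, $\Gamma$ is the total rate of the pools that contain $4$ and meet $\{1,2,3\}$, which is a positive constant. By Lemma~\ref{lem:invade}, the last sum above is constant.

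Put $\sigma=\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3$. The sum equals $3\sigma/4$ at the barycenter. Its limit on the open edge $x_k=0$ is $\nu_k(\nu_i+\nu_j)$, and these three limits average to $2\sigma/3$. Hence $\sigma=0$. If two pools $S,S'$ violated nestedness, we could label the strategies so that $1\in S\cap S'$, $2\in S\setminus S'$ and $3\in S'\setminus S$. Then $\nu_2\nu_3>0$, a contradiction.

\emph{Part 2, sufficiency.} This is the nested logit calculation of \citet{MS24}, with class-dependent rates. The pools and the singletons form a tree with root $\A$. Write $S^+$ for the parent of $S$ and $\Lambda_S=\sum_{S'\supseteq S}\lambda_{S'}$. Summing \eqref{eq:pool} over $S$ and over $S^+$ gives
\[
\frac{d}{dt}\log\frac{x_S}{x_{S^+}}=\Lambda_{S^+}(\bar v_S-\bar v_{S^+}).
\]
Let $h=\sum_{S\ne\A}\Lambda_{S^+}^{-1}x_S\log(x_S/x_{S^+})$, the sum being over the tree. Then $\pd_\alpha h=\sum_{S\ni\alpha,\,S\ne\A}\Lambda_{S^+}^{-1}\log(x_S/x_{S^+})$, and telescoping gives $\frac{d}{dt}\pd_\alpha h=v_\alpha-\bar v_\A$. As this holds for all payoffs, $\nabla^2h=g$.

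\emph{Part 3.} For a constant kernel, $\Gamma$ and $\Phi$ are linear on the face. Lemma~\ref{lem:invade} therefore says that $\Theta_{i4}\Theta_{jk}$ does not depend on $i$. The labeling is arbitrary, so $\Theta_{\alpha\beta}\Theta_{\gamma\delta}=\Theta_{\alpha\gamma}\Theta_{\beta\delta}$ for any four distinct strategies. Hence $w_\alpha=(\Theta_{\alpha\beta}\Theta_{\alpha\gamma}/\Theta_{\beta\gamma})^{1/2}$ does not depend on the choice of $\beta,\gamma$, and $w_\alpha w_\beta=\Theta_{\alpha\beta}$.

Conversely, for a product kernel, $\frac{d}{dt}(w_\alpha^{-1}\log x_\alpha)=\ip{w}{x}v_\alpha-\sum_\beta w_\beta x_\beta v_\beta$. So we may take $h=\sum_\alpha w_\alpha^{-1}x_\alpha\log x_\alpha$ and $\phi=\ip wx$.
\end{proof}

\section{Links with regularized learning}

For an integrable kernel, measure time by $\tau=\int_0^t\phi(x(s))\,ds$. Up to a common shift of the scores $y_\alpha$, equation \eqref{eq:dual} becomes
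\[
\frac{dy}{d\tau}=v(x),\qquad x=\argmax_{x'\in\Xo}\{\ip{y}{x'}-h(x')\}.
\]
These are the regularized learning dynamics of \citet{MS16}. \citet{MS24} found that the nested replicator dynamics have this form, with the nested logit rule as choice map. Theorem~\ref{thm:main} shows that some such representation had to exist. With four or more strategies, proportional imitation eliminates dominated strategies in all games exactly when it is regularized learning run on a state-dependent clock.

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:main}: The direct statements}\label{app:direct}

\para{Proof of Part 1: Properties common to all kernels}
We have $\ip{v}{F(x,v)}=\sum c_{\alpha\beta}[v_\beta-v_\alpha]_+^2$. By \eqref{eq:bounds}, this vanishes exactly at restricted equilibria, and there $F=0$. This gives (P2) and, by LaSalle's invariance principle, (P6).

Suppose that $q$ is not a Nash equilibrium, and let $B$ be the set of best replies to $q$, so that $q_B<1$. On some neighborhood of $q$, and for some $\eps>0$, we have $1-x_B\ge\eps$ and every strategy in $B$ earns at least $\eps$ more than every strategy outside $B$. There $\dot x_B\ge r_0\eps^2x_B$, so no interior solution stays in this neighborhood forever. This gives (P3) and (P4). The same argument on a face shows that the limit of any convergent solution is a Nash equilibrium of the game restricted to the support of that solution.

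Now let $m=3$, let strategy $3$ dominate strategy $1$, and let $\Omega$ be the $\omega$-limit set of an interior solution. There is no interior rest point. If $\Omega$ met $\Xo$, two successive crossings of a short transversal would enclose a forward or backward invariant disc in $\Xo$. By the Poincar\'e--Bendixson theorem, this disc would contain a rest point. So $\Omega$ lies in the boundary circle.

An $\omega$-limit set is connected and invariant, and the flow on it has no proper attractor \citep[Section~5]{Ben99}. If $\Omega$ is the whole circle, all its non-stationary points must therefore move in the same direction, which is $e_1\to e_3\to e_2\to e_1$. Then $v_1\ge v_2\ge v_3$ at $e_2$, which is impossible. So $\Omega$ is a point or an arc, and for the same reason it consists of rest points. If it is a point, (P3) gives $x_1\to0$.

Suppose that $\Omega$ is a nondegenerate arc on which $x_1\not\equiv0$. It avoids the open edge $(e_1,e_3)$, so it contains a segment of $[e_1,e_2]$, on which $v_1=v_2<v_3$. It cannot continue past $e_2$, since that would require $v_2=v_3$ at $e_2$. So $x_3=0$ on $\Omega$, and $3$ is the unique best reply near $\Omega$. Then $x_3(t)>0$ is eventually nondecreasing and tends to $0$, a contradiction. This proves (P1).\qed

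\para{Proof of Part 2: Dominated strategies}
Let $v_\beta-v_\alpha\ge\eps>0$ on $\X$. Along an interior solution, put $y=\nabla h(x)$ and $\tau(t)=\int_0^t\phi(x(s))\,ds$.

If $\tau$ stays bounded, then $y(t)$ converges by \eqref{eq:dual}. So $x(t)$ converges by Proposition~\ref{prop:boundary}(a). Its limit is a Nash equilibrium, and hence $x_\alpha\to0$.

If $\tau\to\infty$, then $y/\tau$ is bounded, and each of its limit points $\bar y$ satisfies $\bar y_\beta-\bar y_\alpha\ge\eps$. Let $(\bar x,\bar y)$ be a limit point of $(x,y/\tau)$. For $q\in\Xo$, divide the inequality $\ip{y-\nabla h(q)}{x-q}\ge0$ by $\tau$ and pass to the limit, to get $\ip{\bar y}{\bar x-q}\ge0$. So $\bar x$ maximizes $\ip{\bar y}{\cdot}$ on $\X$, and $\bar x_\alpha=0$.\qed

\para{Proof of Part 2: Evolutionarily stable states and monotone games}
Since (P5) implies (P7), it suffices to prove (P5). Let $p$ be an ESS and define, on $\Xo$,
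\[
V(x)=\ip{\nabla h(x)}{x-p}-h(x),\qquad V_*=-\liminf_{x\to p}h(x)\in[-\infty,\infty).
\]
By \eqref{eq:dual}, $\dot V=\phi\,\ip{v(x)}{x-p}$. We establish three facts.

\emph{(i) $\limsup_{x\to p}V(x)\le V_*$.} If $t>0$ and $x^+=x+t(x-p)\in\Xo$, convexity gives
\begin{equation}\label{eq:Vup}
V(x)\le h(x^+)/t-(1+1/t)\,h(x).
\end{equation}
Fix a small $\eps>0$ and choose $t$ so that $|x^+-p|=\eps$. Then $x^+$ is interior and stays away from the vertices, so $h(x^+)$ is bounded by Proposition~\ref{prop:boundary}(b). Since $t\to\infty$ as $x\to p$, the claim follows.

\emph{(ii) $V$ is bounded above near any $x_0\ne p$ with $\supp(x_0)\supseteq\supp(p)$.} For a small fixed $t>0$, the point $x_0+t(x_0-p)$ has the same support as $x_0$, so it is not a vertex. For interior $x$ near $x_0$, the point $x^+$ is interior, and \eqref{eq:Vup} applies.

\emph{(iii) $\inf\{V(x):|x-p|\ge\eps\}>V_*$ for every $\eps>0$.} Put $f(s)=h(p+s(x-p))$. Along this ray $V=sf'-f$, which has derivative $sf''\ge0$. So we may assume that $|x-p|=\eps$ and that $\eps$ is small. Let $x'=(x+p)/2$. Convexity gives $V\ge V_*$ everywhere, and Proposition~\ref{prop:boundary}(a) gives
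\[
V(x)-V(x')\ge\tfrac12\big(f'(1)-f'(\tfrac12)\big)=\ip{\nabla h(x)-\nabla h(x')}{x-x'}\ge\delta .
\]
This proves the claim if $V_*$ is finite. If $V_*=-\infty$, we use instead $V(x)\ge h(x)-2h(x')$, which is bounded below by Proposition~\ref{prop:boundary}(b).

By (i) and (iii), for each small $\eps$, interior solutions that start close enough to $p$ stay within distance $\eps$ of $p$. By continuous dependence, the same is true of all solutions. So $p$ is Lyapunov stable.

For attraction, consider a solution with $\supp(x(0))\supseteq\supp(p)$. If $p$ is only a local ESS, assume that the solution starts close to $p$, so that it remains well inside a closed ball on which the ESS inequality holds. By stability, it suffices to exclude the case where $|x(t)-p|\ge2\eps>0$ for all $t$.

Suppose that this case occurs, and take interior solutions $x^n$ with $x^n(0)\to x(0)$. For any $t_1$ and all large $n$, on $[0,t_1]$ we have $|x^n-p|\ge\eps$, and $\ip{v(x^n)}{x^n-p}$ is below a fixed negative constant. By (ii) and (iii), $\int_0^{t_1}\phi(x^n)\,dt$ is then bounded independently of $t_1$ and $n$. By \eqref{eq:dual}, so is the length of the curve $\nabla h(x^n)$ on $[0,t_1]$.

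By Proposition~\ref{prop:boundary}(a), for each $\eps'>0$ this bounds the number of disjoint time intervals over which $x^n$ is displaced by more than $\eps'$. The bound passes to the limit, so $x(t)$ converges to some $q\ne p$. As shown above, $q$ is a Nash equilibrium of the game restricted to $\supp(x(0))$, which contains $\supp(p)$. Hence $\ip{v(q)}{q-p}\ge0$, contradicting the ESS inequality.\qed

\section{Proof of Theorem~\ref{thm:main}: The converse statements}\label{app:converse}

We prove Proposition~\ref{prop:fail}, and we show that (P5) fails for non-reciprocal kernels when $m\ge4$. Since (P5) implies (P7), this gives Parts 3 and 4 of Theorem~\ref{thm:main}.

\subsection{From closed curves to games}

\begin{lemma}\label{lem:realize}
Let $\gamma$ be a smooth embedded closed curve in $\Xo$ with $\dot\gamma\ne0$. Let $z\colon\X\to\Z$ be smooth, with $\ip{G(\gamma,\dot\gamma)}{z(\gamma)}>0$ along $\gamma$. Then there is a game in which $\gamma$ is an asymptotically stable periodic orbit and $\ip{v(x)}{z(x)}>0$ wherever $z(x)\ne0$.
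\end{lemma}

\begin{proof}
On a tubular neighborhood of $\gamma$, choose a smooth vector field $W$ that extends $\dot\gamma$ and makes $\gamma$ asymptotically stable. Let $\chi\colon\X\to[0,1]$ be a smooth cutoff, equal to $1$ near $\gamma$ and supported where $\ip{G(x,W(x))}{z(x)}>0$. Take $v=\chi\,G(\cdot,W)+(1-\chi)z$.
\end{proof}

The choice $z\equiv e_\beta-e_\alpha$ makes $\alpha$ strictly dominated. The choice $z(x)=p-x$ makes $p$ a global ESS.

\subsection{Non-reciprocal kernels}
Let $m\ge4$, and fix $x_0\in\Xo$ at which the kernel is not symmetric. For $\alpha\ne\beta$, let $K_{\alpha\beta}$ and $H_{\alpha\beta}$ be the images of $\{\pi_\beta>\pi_\alpha\}$ and $\{\pi_\beta=\pi_\alpha\}$ under the homeomorphism $F(x_0,\cdot)$ of $\Z$. Each $K_{\alpha\beta}$ is an open connected cone. We claim that one of them lies in no closed half-space through the origin.

Suppose otherwise. The closures of $K_{\alpha\beta}$ and $K_{\beta\alpha}$ cover $\Z$, so the half-spaces containing them are opposite. The common boundary $H_{\alpha\beta}$ is then a hyperplane. For each strategy $\delta$, it follows that $\bigcap_{\alpha,\beta\ne\delta}H_{\alpha\beta}=F(x_0,\R e_\delta)$ is a linear subspace. This set is the union of the two rays through
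\[
F(x_0,e_\delta)=\sum_{\alpha\ne\delta}c_{\alpha\delta}(e_\delta-e_\alpha)\quad\text{and}\quad F(x_0,-e_\delta)=-\sum_{\alpha\ne\delta}c_{\delta\alpha}(e_\delta-e_\alpha).
\]
So there is $t_\delta>0$ with $c_{\alpha\delta}=t_\delta c_{\delta\alpha}$ for all $\alpha\neq\delta$. Thus $t_\alpha t_\delta=1$ for all distinct $\alpha,\delta$, which forces every $t_\delta$ to equal $1$. This contradicts the choice of $x_0$.

Let $K=K_{\alpha\beta}$ be as claimed. Choose finitely many vectors of $K$ that positively span $\Z$, and a smooth loop $\sigma$ in $K$ through them. The integrals $\int\mu\,\sigma$, over smooth periodic weights $\mu>0$, form a convex cone whose closure contains these vectors. This cone is therefore all of $\Z$, and some $\mu\sigma$ is the velocity of a closed curve $\gamma$. Since $\dim\Z\ge3$, a $C^1$-small perturbation makes $\gamma$ embedded, with $\dot\gamma$ still in $K$.

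Fix $p=x_0+t(e_\beta-e_\alpha)\in\Xo$ with $t>0$. By continuity and homogeneity of $G$, for small $\eps>0$ the curve $x_0+\eps\gamma$ satisfies the hypothesis of Lemma~\ref{lem:realize}, both for $z\equiv e_\beta-e_\alpha$ and for $z(x)=p-x$. The first choice gives Proposition~\ref{prop:fail}.1 for non-reciprocal kernels. The second shows that (P5) fails.

\subsection{Reciprocal kernels: Dominated strategies}
From now on the kernel is reciprocal. For constant vectors $u,w,z\in\Z$, put $\omega_z=g(z,\cdot)$ and
\[
T(u,w,z)=d\omega_z(u,w)=(\pd_ug)(w,z)-(\pd_wg)(u,z).
\]
We extend all tensors complex-multilinearly. A \emph{null pair} at $x$ is a pair $(u,w)$ of complex vectors with $u\ne0$ and $g_x(u,u)=g_x(u,w)=0$.

The following observation is used twice. Suppose that $a$ is a smooth one-form on $\Xo$ with
\begin{equation}\label{eq:a}
d\omega_z=a\wedge\omega_z\ \text{ for all }z,\qquad da=0 .
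\end{equation}
Then the kernel is integrable. Indeed, write $a=-d\log\phi$. Every $\phi\,\omega_z$ is closed, so $\phi g$ is the Jacobian of a map. Being symmetric, it is a Hessian.

\begin{lemma}\label{lem:null}
Let $m\ge4$. If $T(u,w,u)=0$ for all null pairs at all points of $\Xo$, the kernel is integrable.
\end{lemma}

\begin{proof}
Take a $g_x$-orthonormal basis $(b_i)$ and distinct indices $i,j,k$. The null pair $(b_i+\sqrt{-1}\,b_j,\,b_k)$ gives $T_{iki}=T_{jkj}$ and $T_{ikj}=-T_{jki}$. Since $T$ is skew in its first two slots, the second identity makes $T$ alternating on distinct indices. The cyclic sum of $T$ vanishes by definition, so $T_{ijk}=0$ for distinct indices.

The first identity lets us define $a_k=-T_{iki}$ for any $i\ne k$. Then $T_{ijk}=a_i\delta_{jk}-a_j\delta_{ik}$ for all indices, that is, $d\omega_z=a\wedge\omega_z$. The form $a$ is smooth because it is a multiple of a trace of $T$. Differentiating gives $da\wedge\omega_z=0$ for all $z$. As $\dim\Z\ge3$, this implies $da=0$, so \eqref{eq:a} holds.
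\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}.1 for reciprocal kernels]
Suppose that $\omega_z\wedge d\omega_z\equiv0$ for every $z=e_\beta-e_\alpha$. This expression is quadratic in $z$, and these vectors include a basis of $\Z$ together with its pairwise differences. By polarization, it vanishes for all real and complex $z$. Given a null pair $(u,w)$, choose $z'$ with $g(u,z')=1$. Then $0=(\omega_u\wedge d\omega_u)(z',u,w)=T(u,w,u)$, and the kernel is integrable by Lemma~\ref{lem:null}.

For a non-integrable kernel, some $\omega=\omega_{e_\beta-e_\alpha}$ therefore has $\omega\wedge d\omega\ne0$ at some $x_0$. Its restriction to a suitable three-dimensional affine subspace through $x_0$ is a contact form near $x_0$. By Darboux's theorem, this restriction equals $ds_3+s_1\,ds_2-s_2\,ds_1$ in local coordinates centered at $x_0$. Along any small circle $\gamma=(\rho\cos t,\rho\sin t,0)$ we have $\ip{G(\gamma,\dot\gamma)}{e_\beta-e_\alpha}=\omega(\dot\gamma)=\rho^2>0$, so Lemma~\ref{lem:realize} applies.

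If the kernel is analytic, $\omega\wedge d\omega$ is nonzero on a dense subset of $\Xo$. We can then take $x_0$ as close to $e_\alpha$ as we wish.
\end{proof}

\subsection{Reciprocal kernels: Monotone games}
A \emph{section} is a nonempty intersection $Q$ of $\Xo$ with a two-dimensional affine plane in the affine hull of $\X$. On $Q$ there is a unique one-form $a^Q$ such that $d\omega_z=a^Q\wedge\omega_z$ on $Q$ for all $z$ parallel to $Q$. For a basis $u,w$ of the plane, write $g_{uw}=g(u,w)$ and so on, and put $\Delta=g_{uu}g_{ww}-g_{uw}^2$. Solving two linear equations gives $a^Q(u)=N_u/\Delta$ and $a^Q(w)=N_w/\Delta$, where
\begin{equation}\label{eq:N}
N_u=g_{uu}T(u,w,w)-g_{uw}T(u,w,u),\qquad N_w=g_{uw}T(u,w,w)-g_{ww}T(u,w,u).
\end{equation}
Proposition~\ref{prop:fail}.2 follows from the next two lemmas.

\begin{lemma}\label{lem:focus}
Suppose that $da^Q\ne0$ at a point $p$ of some section $Q$. Then some smooth strictly monotone game with equilibrium $p$ has a compact, forward invariant subset of $\Xo\setminus\{p\}$ with nonempty interior.
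\end{lemma}

\begin{proof}
Choose affine coordinates $(\xi,\eta)\in\R^2\times\R^{m-3}$ centered at $p$, with $Q\subset\{\eta=0\}$. Let $g_0(\xi)$ be the matrix of $g$ restricted to $Q$, and arrange that $g_0(0)=I$. We write payoffs in the dual coordinates, and norms refer to these coordinates.

\emph{Step 1: A weak focus.} On $Q$, let $\omega=g_0(\xi,\cdot)$ and $\vartheta=\xi_1d\xi_2-\xi_2d\xi_1$. The symmetry of $g_0$ gives $d\omega=a^Q\wedge\omega$. Write $da^Q=\kappa\,d\xi_1\wedge d\xi_2$ at $p$, with $\kappa\ne0$. Then $a^Q=df+\frac\kappa2\vartheta+O(|\xi|^2)$ for a polynomial $f$ with $f(0)=0$. It follows that
\[
d(e^{-f}\omega)=\big(-\tfrac\kappa2|\xi|^2+O(|\xi|^3)\big)\,d\xi_1\wedge d\xi_2,\qquad d(|\xi|^2\vartheta)=4|\xi|^2\,d\xi_1\wedge d\xi_2 .
\]
The homotopy formula of the Poincar\'e lemma then yields a smooth function $U=\frac12|\xi|^2+O(|\xi|^3)$ with
\[
dU=e^{-f}\omega+\tfrac\kappa8|\xi|^2\vartheta+O(|\xi|^4).
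\]
Let $J\xi=\operatorname{sgn}(\kappa)\,(-\xi_2,\xi_1)$ and $W_0=g_0^{-1}J\xi$. Since $\omega(W_0)=0$, we get $dU(W_0)=\frac{|\kappa|}8|\xi|^4+O(|\xi|^5)$.

\emph{Step 2: A trapping annulus.} Fix $\rho>0$ so small that the disc $|\xi|\le3\rho$ lies in $Q$, and that $U\ge|\xi|^2/4$ and $dU(W_0)>0$ on it for $\xi\neq0$. Fix $0<U_0<\rho^2/4$. Let $\psi$ be a smooth convex radial function that vanishes for $|\xi|\le\rho$ and has positive radial derivative for $|\xi|>\rho$. Put
\[
v_0(\xi)=J\xi-\eps\xi-M\nabla\psi(\xi),\qquad W=g_0^{-1}v_0 .
\]
For small $\eps>0$, we have $dU(W)>0$ on $\{U=U_0\}$, which lies in $|\xi|<\rho$. For large $M$, we have $\ip{\xi}{W}<0$ on $|\xi|=2\rho$. So $W$ points strictly into $\mathcal R=\{|\xi|\le2\rho,\ U\ge U_0\}$ along its boundary.

\emph{Step 3: Confinement to the section.} For $L>0$, the game $v=(v_0(\xi),-L\eta)$ is smooth and strictly monotone, and $v(p)=0$. All constants below are independent of $L$. For $|\xi|\le3\rho$ and small $|\eta|$, the dynamics $g\dot x=v$ give $\frac12\frac d{dt}|\eta|^2\le M_1|\eta|-M_2L|\eta|^2$ with $M_1,M_2>0$. So the bound $|\eta|\le2M_1/(M_2L)$ is preserved while $|\xi|\le3\rho$, and under this bound $\dot x=O(1)$.

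Let $B(\xi)$ be the off-diagonal block of $g$ on $Q$. The first block row of the dynamics reads $g_0\dot\xi+B\dot\eta=v_0(\xi)+O(1/L)$. Hence $\zeta=\xi+g_0^{-1}B\eta$ satisfies
\[
\zeta=\xi+O(1/L),\qquad\dot\zeta=W(\zeta)+O(1/L).
\]
For large $L$, the set $\{|\xi|\le3\rho,\ |\eta|\le2M_1/(M_2L),\ \zeta\in\mathcal R\}$ is therefore forward invariant. It is compact, has nonempty interior and does not contain $p$.
\end{proof}

\begin{lemma}\label{lem:sections}
If $da^Q=0$ on every section $Q$, the kernel is integrable.
\end{lemma}

\begin{proof}
For $m=3$ this is \eqref{eq:a}, so let $m\ge4$. Let $\mathcal U\subseteq\Xo$ be the open set of points at which $T(u,w,u)\ne0$ for some null pair. By Lemma~\ref{lem:null}, it suffices to show that $\mathcal U$ is empty.

\emph{Step 1: An identity on $\mathcal U$.} The hypothesis says that $\Delta\,(\pd_uN_w-\pd_wN_u)=N_w\,\pd_u\Delta-N_u\,\pd_w\Delta$. This is a polynomial identity in $(u,w)$, so it also holds for complex vectors. At a null pair, by \eqref{eq:N}, it reduces to
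\[
g_{ww}^2\cdot T(u,w,u)\cdot(\pd_ug)(u,u)=0 .
\]
Since $\dim\Z\ge3$, the null pairs at a given point form a connected complex manifold, on which $g_{ww}\not\equiv0$. At a point of $\mathcal U$, the last factor must therefore vanish for every null $u$. The quadric $g(u,u)$ is irreducible, so there is a one-form $\ell$ with
\begin{equation}\label{eq:killing}
(\pd_ug)(u,u)=\ell(u)\,g(u,u)\qquad\text{on }\mathcal U,\text{ for all }u .
\end{equation}
We may take $\ell$ smooth on all of $\Xo$, by applying a smooth left inverse of the injective linear map $\ell\mapsto\ell(u)g(u,u)$ to the left-hand side.

Differentiating \eqref{eq:killing} with respect to $u$ in the direction $w$ gives
\[
(\pd_wg)(u,u)+2(\pd_ug)(u,w)=\ell(w)\,g(u,u)+2\ell(u)\,g(u,w).
\]
At a null pair, this says that $(\pd_wg)(u,u)=-2(\pd_ug)(u,w)$. Next, apply $\pd_u$ to the same identity, use \eqref{eq:killing} to rewrite the first term, and evaluate at a null pair. We obtain, for null pairs on $\mathcal U$,
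\begin{equation}\label{eq:prolong}
T(u,w,u)=3(\pd_ug)(u,w),\qquad(\pd_u^2g)(u,w)=2\ell(u)\,(\pd_ug)(u,w).
\end{equation}

\emph{Step 2: Propagation along a section.} Suppose that $T(u_0,w_0,u_0)\ne0$ for a null pair at $x_0\in\mathcal U$. The real and imaginary parts of $u_0$ are independent. Let $Q$ be the section through $x_0$ that they span, which is an open convex polygon. Parametrize it as $q+\theta z+sz'$, where $q$ lies in the relative interior of a side, $z$ is parallel to that side, and $z'$ points into $Q$.

On $Q$ there is a unique smooth function $\mu$ with $\operatorname{Im}\mu>0$ such that $u=z+\mu z'$ is null, and we have $g(u,z')\ne0$. After conjugating and rescaling the pair $(u_0,w_0)$, we may assume that $u(x_0)=u_0$. Define on $Q$
\[
w=w_0-\frac{g(u,w_0)}{g(u,z')}\,z',\qquad f=T(u,w,u),\qquad D=\pd_\theta+\mu\,\pd_s .
\]
Then $(u,w)$ is a null pair at every point of $Q$. In particular, $f=0$ outside $\mathcal U$, while $f(x_0)\ne0$.

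On $Q\cap\mathcal U$, applying $D$ to $g(u,u)=0$ and using \eqref{eq:killing} gives $D\mu=0$, so $Du=0$. Applying $D$ to $g(u,w)=0$ then gives $Dw=-z'\,(\pd_ug)(u,w)/g(u,z')$. With \eqref{eq:prolong}, we get
\begin{equation}\label{eq:CR}
Df=\Big(2\ell(u)-\frac{(\pd_ug)(u,z')}{g(u,z')}\Big)f\qquad\text{on }Q\cap\mathcal U .
\end{equation}
The coefficient is smooth on all of $Q$. So \eqref{eq:CR} extends by continuity to the closure of $Q\cap\mathcal U$ in $Q$. It also holds off that closure, where $f\equiv0$.

The operator $D$ is elliptic. By the similarity principle \citep{Vek62}, a solution of such an equation is locally, in isothermal coordinates, a nonvanishing function times a holomorphic one. As $Q$ is connected and $f\not\equiv0$, the zeros of $f$ are isolated. So $\mathcal U$ is dense in $Q$, and
\begin{equation}\label{eq:burgers}
\pd_\theta\mu+\mu\,\pd_s\mu=0\qquad\text{on all of }Q.
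\end{equation}

\emph{Step 3: A contradiction at the boundary.} If $q_\alpha=0$, then $z_\alpha=0$ and $z'_\alpha>0$, and there is at least one such $\alpha$. So, for $|\theta|\le\theta_0$ and $s>0$ small, \eqref{eq:Sh} gives $g(z,z)\asymp1$ and $g(z',z')\asymp1/s$. Hence $|\mu|^2=g(z,z)/g(z',z')\asymp s$.

Take the square root $\mu^{1/2}$ in the first quadrant. Equation \eqref{eq:burgers} is equivalent to $\pd_s(\mu^{1/2})=\pd_\theta(\mu^{-1/2})$. Integrating over $[-\theta_0,\theta_0]\times(0,\eps]$, we get
\[
\int_{-\theta_0}^{\theta_0}\mu^{1/2}\big|_{s=\eps}\,d\theta=\int_0^\eps\Big[\mu^{-1/2}\Big]_{\theta=-\theta_0}^{\theta=\theta_0}ds=O(\eps^{3/4}).
\]
The integrand on the left lies in the first quadrant and has modulus of order $\eps^{1/4}$. The left-hand side thus has modulus at least a constant times $\eps^{1/4}$, which is impossible for small $\eps$. So $\mathcal U$ is empty.
\end{proof}

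\end{document}
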